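# MISO Broadcast Channel with Hybrid CSIT: Any Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $k$-user multiple-input single-output broadcast channel (MISO BC) in which each receiver supplies instantaneous, delayed, or no channel state information to the transmitter (CSIT). For every $k$, every CSIT configuration and arbitrary codes, we give inner and outer bounds on the degrees-of-freedom (DoF) region. Their ratio tends to one, uniformly, as the largest DoF of a delayed-CSIT receiver tends to zero. With $p$ instantaneous and $q$ delayed receivers, the sum-DoF is $\max\{p,(q+p\ln\ln q)/(1+\frac12+\dots+\frac1q)\}$ up to lower-order terms. In particular, an instantaneous receiver in a large delayed-CSIT network is worth $\ln\ln q$ delayed receivers. Finally, we bound the subspace that several delayed receivers can have in common, and use this to show that linear schemes cannot attain the outer bound exactly.

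## I. Introduction

Receivers in a large wireless network differ in mobility and in the quality of their feedback links. A transmitter may therefore know some channels instantaneously ($P$), others only after they have changed ($D$), and others not at all ($N$). This is the *hybrid* CSIT setting.

When all $q$ receivers are of type $D$, Maddah-Ali and Tse [2] showed that the sum-DoF is $q/(1+\frac12+\dots+\frac1q)$. The two-user hybrid problem was settled in [3]–[5]. Outer bounds and three-user schemes appeared in [6]–[8]. Lashgari, Tandon and Avestimehr [1] then determined the three-user region for linear schemes. For $k$ users they found the linear sum-DoF exactly when $q=1$, and to within $1/2$ when $p\ge q$, where $p$ and $q$ count the receivers of types $P$ and $D$.

Two questions were left open in [1]: the case $p<q$, and non-linear codes. The first covers the networks in which delayed feedback matters most. For $p\approx q/\ln q$, the outer bound of [1] exceeds both zero-forcing and the scheme of [2] by a factor tending to two.

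We answer both questions asymptotically, for the whole DoF region.

- Theorem 1 determines the time needed to deliver any demand vector, to within the largest demand of a $D$ receiver times a doubly logarithmic factor. The constants do not depend on the number of users.
- Theorem 2 gives the sum-DoF for all $p$ and large $q$. It also shows that zero-forcing to the $P$ receivers alone is optimal up to $o(1)$ until $q$ is about $p\ln p$.
- Theorem 3 shows that, for linear schemes, a gap proportional to the largest demand of a $D$ receiver is unavoidable.

We do not determine the exact region for general $k$.

The proofs have three ingredients. The first is an entropy version of the MIMO Rank Ratio Inequality of [1]. We follow the slot-by-slot proof of [1], with the aligned image sets method of Davoodi and Jafar [5] in place of linear algebra. Applying it along an arbitrary interleaving of the $P$ and $D$ receivers gives the outer bound.

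The second ingredient is a *piggybacking* scheme. Symbols of the $P$ receivers are first made known to small groups of $D$ receivers, and then ride at no further cost on the early phases of the scheme of [2]. This extends the four-slot $PDD$ scheme of [1]. Other ways to combine the scheme of [2] with current CSIT or with side information appear in [9], [10], for networks whose receivers are all of the same type.

The third ingredient, the *Common Subspace Lemma*, controls intersections of the receivers' subspaces. The inequalities of [1] control their sums.

**Notation.** We write $H_j=\sum_{a=1}^j1/a$, with $H_0=0$, and $\gamma$ for Euler's constant. The sets $\mathcal S\cup\{i\}$ and $\mathcal S\setminus\{i\}$ are written $\mathcal S+i$ and $\mathcal S-i$. For subspaces, $\dim(\mathcal A|\mathcal B)=\dim(\mathcal A+\mathcal B)-\dim\mathcal B$. Entropies are in nats.

## II. System Model

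A transmitter with $m\ge k$ antennas has independent uniform messages $W_1,\dots,W_k$ for $k$ single-antenna receivers. At time $t$, receiver $i$ observes
$$y_i(t)=g_i(t)x(t)+z_i(t).$$
The noises are i.i.d. $\mathcal{CN}(0,1)$. The entries of the row vectors $g_i(t)$ are i.i.d. across antennas, users and time, with a bounded density and finite variance. Rayleigh fading is an example. The power constraint is $\frac1n\sum_t\mathbb E\|x(t)\|^2\le\rho$. We write $G^t$ for all channels up to time $t$. The receivers know $G^n$.

The receivers are partitioned into sets $\mathcal P,\mathcal D,\mathcal N$, with $p=|\mathcal P|$ and $q=|\mathcal D|$. The input $x(t)$ is a function of the messages, the channels of $\mathcal P$ up to time $t$, and the channels of $\mathcal D$ up to time $t-1$.

**Definition 1.** The DoF region is the closure of the set of limits $\lim_{\rho\to\infty}(R_i(\rho)/\ln\rho)_i$ of achievable rate tuples. The largest coordinate sum in it is $\mathrm{DoF}_{\rm sum}$. The *delivery time* of a demand vector $\mathbf d\ge0$ is
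$$T(\mathbf d)=\inf\{\tau>0:\ \mathbf d/\tau\text{ lies in the DoF region}\}.$$

Thus the DoF region is $\{\mathbf d:T(\mathbf d)\le1\}$.

**Definition 2** (linear codes, as in [1]). Receiver $i$ has $m_i$ symbols, and $x(t)=V(t)\mathbf s$, where $\mathbf s$ stacks all symbols and $V(t)$ depends only on the CSIT at time $t$. We regard row vectors as linear forms in $\mathbf s$ and define:

- $\mathcal W_i$, the span of the symbols of receiver $i$;
- $\mathcal V_t$, the row space of $V(t)$;
- $\mathcal Y_i^t$, the span of $g_i(1)V(1),\dots,g_i(t)V(t)$, with $\mathcal Y_i=\mathcal Y_i^n$.

We require $\mathcal W_i\subseteq\mathcal Y_i$ almost surely for all $i$. A set as a subscript denotes the sum of the corresponding subspaces. The linear DoF region is the closure of the set of tuples $(m_i/n)_i$, and $T_{\rm lin}$ is its delivery time.

We have $T\le T_{\rm lin}$. To see this, rescale each $V(t)$ to have Frobenius norm at most one, and use i.i.d. $\mathcal{CN}(0,\rho)$ symbols. Receiver $i$ recovers its symbols in Gaussian noise whose covariance $\Sigma$ is almost surely finite and does not depend on $\rho$. Coding over repetitions achieves rate at least $\frac{m_i}{n}\mathbb E\ln(1+\rho/\operatorname{tr}\Sigma)$. By Fatou's lemma this gives $m_i/n$ DoF.

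By concatenating codes and deleting symbols, $T_{\rm lin}$ is subadditive and monotone.

## III. DoF Region of the $k$-User MISO BC with Hybrid CSIT

For an ordering $\pi$ of $\mathcal P\cup\mathcal D$, let $j_r$ be the number of $D$ receivers among $\pi(1),\dots,\pi(r)$. Put $d_{\mathcal N}=\sum_{i\in\mathcal N}d_i$ and
$$B(\mathbf d)=d_{\mathcal N}+\max_\pi\sum_{r=1}^{p+q}w_r\,d_{\pi(r)},\qquad w_r=\prod_{s<r}\frac{j_s}{j_s+1}.\tag{1}$$

**Theorem 1.** *For every CSIT configuration and every $\mathbf d\ge 0$, with $\xi=\max_{i\in\mathcal D}d_i$,*
$$B(\mathbf d)\le T(\mathbf d)\le T_{\rm lin}(\mathbf d)\le B(\mathbf d)+\xi\Big(3+\ln\log_2\frac{2B(\mathbf d)}{\xi}\Big).$$
*The last term is zero if $\xi=0$ or $\mathcal D$ is empty.*

**Remark 1.** The DoF region lies in $\{B\le1\}$. Each boundary point of this polytope becomes achievable after division by $1+\xi(3+\ln\log_2(2/\xi))$. If the demands of the $D$ receivers are within a constant factor of one another, then $B=\Omega(\xi\ln q)$, and so
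$$T/B=1+O(\ln\ln\ln q/\ln q),$$
whatever the number and demands of the other receivers. For small networks the trivial time-sharing bound $T\le2B$ is better.

**Remark 2.** The inequality $B\le1$ implies each of the three families of bounds in [1, Theorem 2]. The first follows because $w_{r+1}\ge2^{-r}$ when $\pi(1)\in\mathcal D$. The second follows by placing $\mathcal P$ last and averaging over its orderings. The third follows from $w_1=1$. The converses of [1] therefore hold for arbitrary codes in our model.

When the $D$ receivers have equal demands, the delivery time has a closed form.

**Proposition 1.** *Let $q\ge1$, $d_i=1$ for $i\in\mathcal D$, and $d_{\mathcal N}=0$. Let $\mathcal P_0$ consist of $\min\{p,q\}$ receivers of $\mathcal P$ with the largest demands, and put*
$$\Lambda=\ln\Big(q+\sum_{\ell\in\mathcal P_0}e^{d_\ell}\Big).$$
*Then $\Lambda-1-\ln\log_2(4\Lambda+12)\le T(\mathbf d)\le\Lambda+3$.*

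So a receiver of $\mathcal P_0$ with demand $d_\ell$ loads the network like $e^{d_\ell}$ delayed receivers.

### A. Proof of Converse for Theorem 1

We normalize differential entropy $h$ by subtracting $\ln(\pi e)$ per complex coordinate, so that noise has entropy zero. For sets of receivers $\mathcal S$ and $\mathcal U$, let
$$E(\mathcal S|\mathcal U)=h(y^n_{\mathcal S}\mid W_{\mathcal U},G^n).$$
This quantity is nonnegative and nondecreasing in $\mathcal S$. We write $a\preceq b$ if $a\le b+O(n\ln\ln\rho)+o(n)$, where the $O$ term is uniform in $n$ and the $o$ term is for fixed $\rho$.

The next two lemmas are proved in Appendix A. The first is essentially the bound of [5].

**Lemma 1 (Least Alignment).** *If $i\in\mathcal N$, then $E(\ell|\mathcal U)\preceq E(i|\mathcal U)$ for all $\ell$ and $\mathcal U$.*

**Lemma 2 (Entropy Ratio Inequality).** *If $\mathcal S\subseteq\mathcal D$, $|\mathcal S|=j\ge1$ and $\ell\notin\mathcal S$, then for all $\mathcal U$,*
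$$\frac{j}{j+1}E(\mathcal S+\ell|\mathcal U)\preceq E(\mathcal S|\mathcal U).$$

For $\ell\in\mathcal S\setminus\mathcal U$, Fano's inequality gives
$$nR_\ell+E(\mathcal S|\mathcal U+\ell)\preceq E(\mathcal S|\mathcal U).\tag{2}$$
The power constraint gives $E(i|\emptyset)\preceq n\ln\rho$ for every $i$.

Fix $\pi$. Go through the receivers of $\mathcal N$ one at a time, applying (2) and then Lemma 1 to pass to the next receiver, and finish with (2) for $\pi(1)$. This yields
$$n\sum_{i\in\mathcal N}R_i+nR_{\pi(1)}+E\big(\pi(1)\,\big|\,\mathcal N+\pi(1)\big)\preceq n\ln\rho.\tag{3}$$

Let $\mathcal U_r=\mathcal N\cup\{\pi(1),\dots,\pi(r)\}$, $\mathcal S_r=\mathcal U_r\cap\mathcal D$ and $E_r=E(\mathcal S_r|\mathcal U_r)$. The last term on the left of (3) is at least $E_1$. Since $\mathcal S_{r+1}\subseteq\mathcal S_r+\pi(r+1)$, Lemma 2 and (2) give
$$\frac{j_r}{j_r+1}\big(nR_{\pi(r+1)}+E_{r+1}\big)\preceq E_r.$$
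This is trivially true when $j_r=0$. Substituting repeatedly into (3), we get
$$n\sum_{i\in\mathcal N}R_i+n\sum_rw_rR_{\pi(r)}\preceq n\ln\rho .$$
Divide by $n\ln\rho$, and let $n$ and then $\rho$ tend to infinity. Every point of the DoF region satisfies $B\le1$, so $B\le T$. ∎

### B. Proof of Achievability for Theorem 1

The scheme behind the following lemma is given in Appendix B.

**Lemma 3 (Piggybacking).** *Fix $r\ge1$ receivers of $\mathcal D$, and integers $0\le b_\ell\le r$ for $\ell\in\mathcal P$. A linear scheme delivers one unit to each of these $r$ receivers, and at least $H_{b_\ell}$ units to each $\ell\in\mathcal P$, in time*
$$H_r+\sum_{\ell\in\mathcal P}(H_r-H_{r-b_\ell}).$$

If $\xi=0$ or $\mathcal D$ is empty, we zero-force to $\mathcal P$ and serve $\mathcal N$ one receiver at a time. This takes time $d_{\mathcal N}+\max_{\mathcal P}d_\ell\le B$.

Otherwise, scale so that $\xi=1$, and label $\mathcal D=\{1,\dots,q\}$ with $1=d_1\ge\dots\ge d_q$. Define
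$$M_j=\sum_{a=j+1}^{q}\frac{d_a}{a},$$
so that $M_j=0$ for $j\ge q$.

*Step 1: an inner bound.* Let $\mathcal R\subseteq\mathcal P$, let $\tau\ge0$, and let $j_\ell\ge1$ be integers for $\ell\in\mathcal R$. Suppose that $d_\ell\le\tau+M_{j_\ell}$ on $\mathcal R$ and $d_\ell\le\tau$ on $\mathcal P\setminus\mathcal R$. We claim that
$$T_{\rm lin}(\mathbf d)\le d_{\mathcal N}+M_0+\tau+\sum_{\ell\in\mathcal R}\frac1{j_\ell}.\tag{4}$$

Put $\delta_r=d_r-d_{r+1}$ for $r<q$, and $\delta_q=d_q$. For each $r$, use Lemma 3 on receivers $1,\dots,r$, scaled by $\delta_r$. Take $b_\ell=\lfloor r/(j_\ell+1)\rfloor$ on $\mathcal R$ and $b_\ell=0$ elsewhere. This meets the demands of $\mathcal D$, and $\sum_r\delta_rH_r=M_0$.

For $b=\lfloor r/(j+1)\rfloor$ we have
$$H_r-H_{r-b}\le\frac{b}{r-b+1}\le\frac1j,\qquad H_b\ge\max\{H_r-H_j,0\}.$$
The second inequality follows by splitting $j+1,\dots,r$ into blocks of length $j+1$. There are $b$ blocks, and the reciprocals in block $a$ sum to at most $1/a$.

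Sum these inequalities with weights $\delta_r$, whose total is one. Receiver $\ell\in\mathcal R$ costs extra time at most $1/j_\ell$ and obtains at least $M_{j_\ell}$ units. Finally, zero-force to $\mathcal P$ for time $\tau$, and serve $\mathcal N$ one receiver at a time. This proves (4).

*Step 2: evaluating an ordering.* Let $\mathcal R\subseteq\mathcal P$, and let $0\le i_\ell\le q$ be integers for $\ell\in\mathcal R$. List $\mathcal D$ in the order $1,\dots,q$, insert each $\ell\in\mathcal R$ after exactly $i_\ell$ delayed receivers, and put the rest of $\mathcal P$ last.

By (1), receiver $\ell\in\mathcal R$ has weight
$$\omega_\ell=\frac1{i_\ell+1}\prod_{\ell'\in\mathcal R\text{ before }\ell}\frac{i_{\ell'}}{i_{\ell'}+1}.$$
Over any initial segment of $\mathcal R$, these weights telescope to $1-\prod i_\ell/(i_\ell+1)$. Delayed receiver $a$ therefore has weight $\frac1a\big(1-\sum_{\ell:\,i_\ell<a}\omega_\ell\big)$. Hence
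$$B\ge d_{\mathcal N}+M_0+\sum_{\ell\in\mathcal R}\omega_\ell\,(d_\ell-M_{i_\ell}).\tag{5}$$

*Step 3: matching (4) with (5).* Put $\theta=B-d_{\mathcal N}-M_0+1$. By (5) with $\mathcal R$ empty, and since $M_0\ge1$, we have $1\le\theta\le B$.

Let $\mathcal R=\{\ell\in\mathcal P:d_\ell\ge\theta\}$. For $\ell\in\mathcal R$, let $i_\ell$ be the least $i\ge0$ with $d_\ell-M_i\ge\theta$. Then (5) gives
$$\theta-1\ge\theta\Big(1-\prod_{\ell\in\mathcal R}\frac{i_\ell}{i_\ell+1}\Big),$$
so the product is at least $1/\theta$. Thus every $i_\ell\ge1$. Using $u\le\log_2(1+u)$ on $[0,1]$ and the minimality of $i_\ell$, we obtain
$$\sum_{\ell\in\mathcal R}\frac1{i_\ell}\le\log_2B,\qquad d_\ell<\theta+M_{i_\ell-1}\quad(\ell\in\mathcal R).\tag{6}$$

Let $s=\lfloor\log_2(2B)\rfloor$ and $j_\ell=(s+1)i_\ell-1\ge si_\ell$. Then $\sum_{\mathcal R}1/j_\ell\le1$. Splitting $i_\ell,\dots,j_\ell$ into $s$ blocks of length $i_\ell$ shows that
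$$M_{i_\ell-1}-M_{j_\ell}\le\sum_{a=i_\ell}^{j_\ell}\frac1a\le H_s.$$
So (4) applies with $\tau=\theta+H_s$, and it gives
$$T_{\rm lin}\le B+2+H_s\le B+3+\ln\log_2(2B).\qquad\blacksquare$$

### C. Proof of Proposition 1

Here $M_j=\max\{H_q-H_j,0\}$.

For the upper bound, take $\mathcal R=\mathcal P_0$, $j_\ell=\lceil e^{\Lambda-d_\ell}\rceil$ and $\tau=\Lambda+2-H_q\ge0$. Then $\sum1/j_\ell\le1$. For $\ell\in\mathcal P_0$ we have $M_{j_\ell}\ge H_q-1-\ln j_\ell\ge d_\ell-\tau$. For $\ell\in\mathcal P\setminus\mathcal P_0$ we have $d_\ell\le\Lambda-\ln q\le\tau$. So (4) gives $T\le\Lambda+3$.

For the lower bound, take $\theta$, $\mathcal R$ and $i_\ell$ from Step 3, and note that $\theta+H_q=B+1$. By (6) and $H_{i-1}\ge\ln i$, we have $e^{d_\ell}\le e^{B+1}/i_\ell$ on $\mathcal R$. The receivers of $\mathcal P_0\setminus\mathcal R$ contribute at most $qe^\theta\le e^{B+1}$ to $e^\Lambda$, and also $q\le e^{B+1}$. Hence
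$$e^\Lambda\le e^{B+1}(2+\log_2B).$$
The claim follows from $B\le T\le\Lambda+3$. ∎

## IV. Sum-DoF of the $k$-User MISO BC with Hybrid CSIT

**Theorem 2.** *Let $p,q\ge1$ and let $\mathcal N$ be arbitrary.*

*(a) As $q\to\infty$, uniformly in $p$,*
$$\mathrm{DoF}_{\rm sum}=\max\Big\{p,\ \frac{q+p\ln\ln q}{H_q}\Big\}+O\Big(\min\Big\{p,\frac q{\ln q}\Big\}\frac{\ln\ln\ln q}{\ln q}\Big).$$

*(b) If $q\to\infty$ and $p=o(q/\ln q)$, then*
$$\mathrm{DoF}_{\rm sum}=\frac{q+p(\ln\ln q+\kappa)}{H_q},\qquad \gamma-1-o(1)\le\kappa\le o(1).$$

*(c) Fix $0<\epsilon<1$ and let $p\to\infty$. If $q\le(1-\epsilon)p\ln p$, then $\mathrm{DoF}_{\rm sum}=p+o(1)$. If $q\ge(1+\epsilon)p\ln p$, then $\mathrm{DoF}_{\rm sum}\ge(1+\epsilon-o(1))p$.*

*All the lower bounds are achieved by linear schemes.*

**Remark 3.** One more delayed receiver raises $q/H_q$ by about $1/H_q$. By (b), one more instantaneous receiver is worth $\ln\ln q$ times as much. Part (c) extends the near-optimality of zero-forcing from the range $q\le p$ of [1] to its true threshold $q\sim p\ln p$.

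*Proof.* We first show that for $0\le b\le q$ and $1\le j\le q$,
$$\mathrm{DoF}_{\rm sum}\ge\max\Big\{p,\ \frac{q+pH_b}{H_q+p(H_q-H_{q-b})}\Big\},\tag{7}$$
$$\mathrm{DoF}_{\rm sum}\le\max\Big\{p+\frac p{(1+1/j)^p-1},\ \frac{q+p(H_q-H_j)}{H_q}\Big\}.\tag{8}$$
Zero-forcing and Lemma 3 give (7).

For (8), take an achievable $\mathbf d$, and let $X$ and $Y$ be its sums over $\mathcal D$ and $\mathcal P$. In (1), place all of $\mathcal P$ after $j$ delayed receivers, and average over relabelings within $\mathcal P$ and within $\mathcal D$. This gives
$$d_{\mathcal N}+\frac Xq\big(H_q-\mu(H_q-H_j)\big)+\mu\frac Yp\le1\tag{9}$$
for $\mu=\lambda:=1-(j/(j+1))^p$. Placing $\mathcal P$ last and dropping its terms gives (9) for $\mu=0$. So (9) holds for all $\mu\in[0,\lambda]$.

Let $\sigma$ be the right side of (8), whose first entry equals $p/\lambda$. Take $\mu=p/\sigma$ and multiply (9) by $\sigma$. The coefficients of $d_{\mathcal N}$, $X$ and $Y$ are then all at least one, which proves (8).

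*Lower bounds in (a) and (b).* Put $Q=q/H_q$. If $p\ge2Q$ and $q$ is large, the maximum in (a) is $p$, which is achievable. If $p\le2Q$, take $b=\lfloor\ln q\rfloor$. Then
$$H_b=\ln\ln q+\gamma+o(1),\qquad H_q-H_{q-b}=\frac{1+o(1)}{Q},\qquad pH_b=o(q).$$
Using $1/(1+u)\ge1-u$ in (7), we get
$$\mathrm{DoF}_{\rm sum}\ge\frac{q+p(\ln\ln q+\gamma-1-o(1))}{H_q}.$$

*Upper bounds in (a) and (b).* If $p\le Q/2$, take $j=\lfloor Q-p\rfloor$. By Bernoulli's inequality, the first entry of (8) is at most $p+j\le Q$, so the second entry dominates. In it, $H_q-H_j=\ln\ln q+O(1)$, and the error is $o(1)$ when $p=o(Q)$.

If $p>Q/2$, take $j=\lfloor Q/(4\ln\ln q)\rfloor$. Then $(1+1/j)^{Q/2}\ge2^{Q/(2j)}\ge\ln q$. Since $u/(a^u-1)$ decreases in $u$ for $a>1$, the first entry of (8) is $p+O(Q/\ln q)$. In the second entry, $H_q-H_j=\ln\ln q+O(\ln\ln\ln q)$. That entry is at most $p$ when $p\ge2Q$ and $q$ is large. This completes (a) and (b).

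*Part (c).* Suppose $q\le(1-\epsilon)p\ln p$, and take $j=\min\{q,\lceil p^{1-\epsilon}\rceil\}$. Then $q\le pH_j$, so the second entry of (8) is at most $p$. The first is at most $p+p/(2^{p/j}-1)=p+o(1)$. The last statement follows from $\mathrm{DoF}_{\rm sum}\ge q/H_q$. ∎

## V. Linear Schemes Cannot Close the Gap

For three users the outer bound is attained by linear schemes [1]. We show that this fails in larger networks, even with a single instantaneous receiver.

**Theorem 3.** *Let $\mathcal P=\{0\}$, $\mathcal N=\emptyset$ and $q\ge12$. Let $d_0=H_q$ and $d_i=1$ for $i\in\mathcal D$. Then*
$$B(\mathbf d)=H_q+\frac12,\qquad T_{\rm lin}(\mathbf d)\ge B(\mathbf d)+\frac1{1600}.$$

**Remark 4.** For linear schemes, the gap in Theorem 1 therefore has the right order, up to its doubly logarithmic factor. It also follows that either $B$ is not the exact delivery time, or non-linear codes achieve strictly more DoF than linear ones on this channel.

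The reason is as follows. To meet the bound, receiver 0 must be idle or receive interference for half a unit of time. Both possibilities require a subspace shared by all delayed receivers. The next lemma, proved in Appendix C, shows that such a subspace is small.

**Lemma 4 (Common Subspace Lemma).** *Consider a linear code in which each receiver of $\mathcal D$ has $L$ symbols. Suppose that almost surely, for all distinct $i,i'\in\mathcal D$,*
$$2\dim\mathcal Y_i-\dim(\mathcal Y_i+\mathcal Y_{i'})\le L+e.$$
*Then almost surely, for every $\mathcal S\subseteq\mathcal D$ with $|\mathcal S|=s\ge2$,*
$$\dim\bigcap_{i\in\mathcal S}\mathcal Y_i\le\frac{3L}{s+1}+\frac{se}2.$$

Call slot $t$ *new for* $i\in\mathcal D$ if $\mathcal V_t\not\subseteq\mathcal W_i+\mathcal Y_i^{t-1}$. The vector $g_i(t)$ has a density and is independent of $V(t)$ and the past. So almost surely $\mathcal W_i+\mathcal Y_i^t$ grows exactly in the new slots, and their number is $\nu_i=\dim\mathcal Y_i-L$.

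*Proof of Theorem 3.* Inserting receiver 0 after $i$ delayed receivers gives the value $H_q+H_i/(i+1)$ in (1). Its maximum is $H_q+\frac12$.

By repeating codes and deleting symbols, it suffices to consider a code with $L$ symbols per delayed receiver and $m_0=H_qL$. Write $n=(H_q+\frac12)L+\epsilon$. We must show that $\epsilon\ge L/1600$. All statements below hold almost surely. A bar denotes the image modulo $\mathcal W_0$.

*Step 1: dimension bounds.* The MIMO Rank Ratio Inequality [1, Lemma 6] states that, for $\mathcal S\subseteq\mathcal D$ with $|\mathcal S|=j\ge1$, for $\ell\notin\mathcal S$, and for any $\mathcal U$,
$$\dim(\mathcal Y_{\mathcal S}|\mathcal W_{\mathcal U})\ge\frac j{j+1}\dim(\mathcal Y_{\mathcal S+\ell}|\mathcal W_{\mathcal U}).\tag{10}$$
If $\ell\notin\mathcal U$, decodability shows that the dimension on the right equals $m_\ell+\dim(\mathcal Y_{\mathcal S+\ell}|\mathcal W_{\mathcal U+\ell})$. Downward induction on $j$ then gives
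$$\dim(\mathcal Y_{\mathcal S}|\mathcal W_{\mathcal S+0})\ge j(H_q-H_j)L.$$
We use this with $j=1$ and $j=2$, and apply (10) once more with $\mathcal S=\mathcal U=\{i,i'\}$ and $\ell=0$. The result is
$$\dim\bar{\mathcal Y}_i\ge H_qL,\qquad\dim(\bar{\mathcal Y}_i+\bar{\mathcal Y}_{i'})\ge(2H_q-1)L,\qquad\dim(\mathcal Y_i+\mathcal Y_{i'})\ge2H_qL.\tag{11}$$

*Step 2: slack variables.* For $i\in\mathcal D$, define
$$\alpha_i=2\nu_i-\dim(\mathcal Y_i+\mathcal Y_0|\mathcal W_i),\qquad\beta_i=\dim(\bar{\mathcal Y}_0|\bar{\mathcal Y}_i),\qquad\eta_i=n-\dim\mathcal Y_i.$$
These are nonnegative, the first by (10). Since $\dim(\mathcal Y_i+\mathcal Y_0|\mathcal W_i)=m_0+\dim\bar{\mathcal Y}_i+\beta_i-L$, we obtain
$$\alpha_i+\beta_i+2\eta_i+(\dim\bar{\mathcal Y}_i-H_qL)=2\epsilon.\tag{12}$$
By (11), the last bracket is nonnegative too. In particular $\dim\bar{\mathcal Y}_i\le H_qL+2\epsilon$.

*Step 3: the common subspaces are small.* Fix $\mathcal S\subseteq\mathcal D$ with $|\mathcal S|=12$. Let $z=\dim\bigcap_{\mathcal S}\mathcal Y_i$ and $\bar z=\dim\bigcap_{\mathcal S}\bar{\mathcal Y}_i$.

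By (11) and $\dim\mathcal Y_i\le n$, Lemma 4 applies to our code with $e=2\epsilon$. By (11) and (12), it applies with $e=4\epsilon$ to the code obtained by deleting the symbols of receiver 0. Therefore
$$z+\bar z\le\frac{6L}{13}+36\epsilon.\tag{13}$$

*Step 4: counting slots.* The space $\mathcal W_i+\mathcal Y_i^t+\mathcal Y_0^t$ grows only in slots that are new for $i$. In such a slot it grows by at most two, and by at most one if $\mathcal Y_0^t$ does not grow. So $\mathcal Y_0^t$ grows in all but at most $\alpha_i$ of the slots that are new for $i$.

Moreover, $\dim\bar{\mathcal Y}_0\le\bar z+\sum_{\mathcal S}\beta_i$, as one sees by mapping $\bar{\mathcal Y}_0$ into the direct sum of the quotients by the $\bar{\mathcal Y}_i$. The number of slots that are new for some $i\in\mathcal S$ is thus at most
$$\dim\mathcal Y_0+\sum_{\mathcal S}\alpha_i\le m_0+\bar z+\sum_{\mathcal S}(\alpha_i+\beta_i).$$

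In every other slot, $\mathcal V_t\subseteq\bigcap_{\mathcal S}\mathcal Y_i$. Fix $i\in\mathcal S$. Its $n$ received forms have rank $n-\eta_i$, so at most $z+\eta_i$ of them lie in this intersection.

Adding the two counts and using (12), we find $n\le m_0+z+\bar z+24\epsilon$. With (13), this gives
$$\frac L2+\epsilon\le\frac{6L}{13}+60\epsilon.$$
Hence $\epsilon\ge L/1534$. ∎

## VI. Conclusion

We have characterized the DoF region of the MISO BC with hybrid CSIT, for arbitrary codes and any number of users, up to a gap that vanishes with the largest DoF of a delayed receiver. This gives the leading terms of the sum-DoF for all proportions of instantaneous and delayed receivers. Linear piggybacking is asymptotically optimal, although no linear scheme meets the outer bound everywhere.

Several questions remain. One is whether the doubly logarithmic factor in Theorem 1 can be removed. Another is the value of $\kappa$ in Theorem 2. A third is whether the Common Subspace Lemma has a counterpart for arbitrary codes, which would decide the alternative in Remark 4.

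## Appendix A. Proof of Lemmas 1 and 2

Both lemmas follow from the next one. Its proof is the aligned image sets argument of [5], with weights added to handle unbounded channels and inputs. We write $c$ for constants that depend only on $m$ and the fading law.

**Lemma 5.** *Let $X_1,\dots,X_n\in\mathbb C^m$ be random vectors with $\rho_t=\mathbb E\|X_t\|^2<\infty$, and let $U$ be side information. Let $f_1,\dots,f_n$ be functions of $U$, each distributed as a channel vector. Let $g_1,\dots,g_n$ be i.i.d. channel vectors, independent of $(U,X^n)$. Let $Z_t,Z'_t$ be independent $\mathcal{CN}(0,1)$ noises, independent of everything else. Then for $\rho\ge3$,*
$$h\big((f_tX_t+Z_t)_t\,\big|\,U\big)\le h\big((g_tX_t+Z'_t)_t\,\big|\,U,g^n\big)+\sum_t\Big(\ln\ln\rho+\frac{\rho_t}{\rho}+c\Big).$$

*Proof.* Let $[\cdot]$ denote coordinatewise rounding to the Gaussian integers, and let $\mathbb H$ denote discrete entropy. For a vector $S\in\mathbb C^n$ and side information $F$, jointly independent of the noise $Z$,
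$$h(S+Z|F)=\mathbb H([S]\,|\,F)-\mathbb H([S]\,|\,S+Z,F)+h(S+Z\,|\,[S],F).$$
Each of the last two entropies lies in $[0,cn]$, because $[S]-[S+Z]$ and $S-[S]+Z$ have coordinates with bounded second moments. It therefore suffices to compare the entropies of $A=([f_tX_t])_t$ and $A'=([g_tX_t])_t$.

By functional representation, we may write $X^n$ as a function of $(A,U,\Theta)$, where $\Theta$ is independent of $(A,U,g^n)$. Put $U'=(U,\Theta)$. Given $U'$, each possible value $a$ of $A$ determines an input $x(a)$ with $[f_tx_t(a)]=a_t$. Also,
$$\mathbb H(A|U)=\mathbb H(A|U',g^n)\le\mathbb H(A'|U,g^n)+\mathbb H(A|A',U',g^n).$$

Define $w(a)=\prod_t(1+|a_t|^2/\rho)^{-1}$. Let $\Omega$ be the sum of $w(a)$ over the possible values $a$ with $([g_tx_t(a)])_t=A'$. Gibbs' inequality gives
$$\mathbb H(A|A',U',g^n)\le\mathbb E\ln\Omega-\mathbb E\ln w(A).\tag{14}$$
Since $1+|A_t|^2/\rho\le3(1+\|f_t\|^2)(1+\|X_t\|^2/\rho)$, we have $-\mathbb E\ln w(A)\le\sum_t(c+\rho_t/\rho)$.

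To bound $\Omega$, condition on $(A,U')$ and put $\Delta_t=x_t(a)-x_t(A)$. For $a$ to be counted in $\Omega$, we need $|g_t\Delta_t|\le2$ for every $t$. These events are independent. Each has probability at most $\min\{1,c/\|\Delta_t\|^2\}$, by the bounded density of the entry of $g_t$ that multiplies the largest coordinate of $\Delta_t$.

As $|a_t-A_t|\le\|f_t\|\|\Delta_t\|+2$, this probability is at most $c(1+\|f_t\|^2)/(1+|a_t-A_t|^2)$. Hence
$$\mathbb E[\Omega\,|\,A,U']\le\prod_t\Bigg(c\,(1+\|f_t\|^2)\sum_{u\in\mathbb Z[\mathrm i]}\frac1{(1+|u-A_t|^2)(1+|u|^2/\rho)}\Bigg).$$
Split the inner sum according to whether $|u-A_t|\le|u|$. This shows that it is at most twice its value for $A_t=0$, and so at most $c\ln\rho$. Jensen's inequality gives $\mathbb E\ln\Omega\le n(\ln\ln\rho+c)$, and (14) completes the proof. ∎

*Proof of Lemma 1.* Assume $\ell\ne i$. Apply Lemma 5 with $X_t=x(t)$, $f_t=g_\ell(t)$ and $g_t=g_i(t)$. Let $U$ consist of $W_{\mathcal U}$ and all channels except those of receiver $i$. The independence hypothesis holds because $i\in\mathcal N$. The left side of Lemma 5 is at least $E(\ell|\mathcal U)$, and $\sum_t\rho_t\le n\rho$. ∎

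*Proof of Lemma 2.* Let $\mathcal S=\{i_1,\dots,i_j\}$ and $F_t=(W_{\mathcal U},G^t,y^{t-1}_{\mathcal S+\ell})$. Channels after time $t$ are independent of everything up to time $t$. Therefore
$$E(\mathcal S+\ell|\mathcal U)=\sum_th(y_{\mathcal S+\ell}(t)|F_t),\qquad E(\mathcal S|\mathcal U)\ge\sum_th(y_{\mathcal S}(t)|F_t).\tag{15}$$

Fix $t$ and $r\le j$. Apply Lemma 5 to the single slot $t$, with $f=g_\ell(t)$ and $g=g_{i_r}(t)$. Let $U$ consist of $y_{i_1}(t),\dots,y_{i_{r-1}}(t)$ and all of $F_t$ except $g_{i_r}(t)$. Since $i_r\in\mathcal D$, the vector $g_{i_r}(t)$ is independent of $(U,x(t))$. With $\varepsilon_t=\ln\ln\rho+\rho_t/\rho+c$, we get
$$h(y_\ell(t)|y_{\mathcal S}(t),F_t)\le h\big(y_{i_r}(t)\,\big|\,y_{i_1}(t),\dots,y_{i_{r-1}}(t),F_t\big)+\varepsilon_t.$$
Averaging over $r$ and using the chain rule gives
$$h(y_{\mathcal S+\ell}(t)|F_t)\le\frac{j+1}j\,h(y_{\mathcal S}(t)|F_t)+\varepsilon_t.$$
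Sum over $t$ and use (15). ∎

## Appendix B. Proof of the Piggybacking Lemma (Lemma 3)

Let $\mathcal K$ be the set of the $r$ delayed receivers. Give each of them $L$ symbols, where $L$ is chosen so that all the counts below are integers. A *label* is a subset of $\mathcal K$.

In each slot, the transmitter chooses forms $u_\ell$ for $\ell\in\mathcal P$, and a vector $v$ of $c\le r$ further forms. It sends
$$x=\sum_{\ell\in\mathcal P}\mathbf b_\ell u_\ell+\mathbf Nv.$$
Here the $\mathbf b_\ell$ are zero-forcing beams for $\mathcal P$, and $\mathbf N$ has $c$ orthonormal columns in the common null space of the channels of $\mathcal P$. This is possible because $m-p\ge q$.

Receiver $\ell\in\mathcal P$ observes exactly $u_\ell$. Receiver $i\in\mathcal K$ observes $g_i\mathbf Nv$ plus a combination of the $u_\ell$. Almost surely, any $c$ of the rows $g_i\mathbf N$ are linearly independent. By delayed CSIT, the transmitter knows every observed form from the next slot on.

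### A. Preparation

In this stage we handle one $\ell\in\mathcal P$ at a time, and $u_{\ell'}=0$ for all $\ell'\ne\ell$. A *token* with label $\mathcal T$ is a form in the symbols of $\ell$ that every receiver in $\mathcal T$ can compute. Fresh symbols of $\ell$ are tokens with the empty label.

Take $r-a+1$ tokens with a common label $\mathcal T$ of size $a<r$. Send one as $u_\ell$ and the others as $v$. The observation of each $i\in\mathcal K\setminus\mathcal T$ is a token with label $\mathcal T+i$. These $r-a$ new tokens and $u_\ell$ are almost surely an invertible linear transformation of the old tokens. Receiver $\ell$ has $u_\ell$, so it will recover the old tokens once it obtains the new ones.

Fix $1\le b\le b_\ell$, and put $s=L/(b(r-b+1))$. Start from $(r+1)s$ fresh symbols. For each $a=0,\dots,b-1$, use $s$ slots of the above kind, divided equally among the labels of size $a$. Level $a$ produces $s(r-a)$ tokens, exactly the number that level $a+1$ consumes.

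After $bs=L/(r-b+1)$ slots we hold $L/b$ tokens, divided equally among the labels of size $b$. Doing this for all $b\le b_\ell$ takes $L(H_r-H_{r-b_\ell})$ slots. The number of symbols of $\ell$ involved is at least the number of final tokens, which is $LH_{b_\ell}$.

### B. Delivery

We now run the phases of [2]. Phase $b$, for $b=1,\dots,r$, has $L/b$ slots, divided equally among the labels of size $b$. In a slot with label $\mathcal T$:

- the vector $v$ consists of $r-b+1$ *order-$b$ forms* with label $\mathcal T$;
- for each $\ell$ with $b_\ell\ge b$, the form $u_\ell$ is an unused final token of $\ell$ with label $\mathcal T$;
- all other $u_\ell$ are zero.

The order-1 forms with label $\{i\}$ are the symbols of receiver $i$.

To form the order-$(b+1)$ forms with label $\mathcal T'$, split the relevant phase-$b$ observations into groups. Each group contains, for every $i\in\mathcal T'$, the observation of $i$ in one slot with label $\mathcal T'-i$. These observations include the contributions of the tokens. From each group, take the $b$ differences between one member and the others. This gives $L/\binom rb$ forms per label, which is exactly the number that phase $b+1$ sends.

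### C. Decoding

Each $\ell\in\mathcal P$ receives all its final tokens without interference. It recovers its symbols by undoing the preparation.

We show by downward induction on $b$ that each $i\in\mathcal K$ recovers every order-$b$ form whose label contains $i$. Consider a phase-$b$ slot with label $\mathcal T\ni i$.

For each $i'\in\mathcal K\setminus\mathcal T$, receiver $i$ knows the order-$(b+1)$ forms with label $\mathcal T+i'$, by the induction hypothesis. It also holds one member of each of the corresponding groups. So it learns the observation of $i'$ in this slot. When $b=r$ there is no such $i'$, which starts the induction.

Together with its own observation, receiver $i$ now has $r-b+1$ observations from the slot. It knows all the tokens sent in the slot, since their label is $\mathcal T$, and it subtracts them. It then solves for $v$.

The case $b=1$ shows that every receiver of $\mathcal K$ decodes. The delivery stage takes $LH_r$ slots, which proves the lemma. ∎

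## Appendix C. Proof of the Common Subspace Lemma (Lemma 4)

Write $\mathcal C_{\mathcal S}=\bigcap_{i\in\mathcal S}\mathcal Y_i$, and let $z_s$ be the largest dimension of $\mathcal C_{\mathcal S}$ over sets of size $s$. The hypothesis gives $z_2\le L+e$.

Fix $\mathcal S$ with $|\mathcal S|=s\ge3$. For $i\in\mathcal S$, let $N_i$ be the number of slots that are new for $i$ and satisfy $\mathcal V_t\subseteq\mathcal Y_i+\mathcal C_{\mathcal S-i}$. We prove two inequalities.

*First, $\dim\mathcal C_{\mathcal S}\le\sum_{i\in\mathcal S}N_i$.* Start from the spaces $\mathcal Z_i=\mathcal W_i$ for $i\in\mathcal S$, whose intersection is zero. In each slot, reveal the vectors $g_i(t)$ for $i\in\mathcal S$ one at a time, and add $g_i(t)V(t)$ to $\mathcal Z_i$. At the end, $\mathcal Z_i=\mathcal Y_i$.

Consider one such update, and let $\mathcal C$ be the current intersection of the other $s-1$ spaces. The dimension of $\mathcal Z_i\cap\mathcal C$ grows by at most one. It grows only if
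$$g_i(t)V(t)\in(\mathcal Z_i+\mathcal C)\setminus\mathcal Z_i.$$
The vector $g_i(t)$ has a density and is independent of $V(t)$, $\mathcal Z_i$ and $\mathcal C$. So almost surely this happens only when the slot is new for $i$ and
$$\mathcal V_t\subseteq\mathcal Z_i+\mathcal C\subseteq\mathcal Y_i+\mathcal C_{\mathcal S-i}.$$
Such a slot is counted by $N_i$.

*Second, $N_i\le\dim\mathcal C_{\mathcal S-i}-\dim\mathcal C_{\mathcal S}+e$.* Choose $i'\in\mathcal D-i$, and consider its received forms modulo $\mathcal Y_i$. They vanish in the slots that are not new for $i$. By hypothesis, the forms from the $\nu_i$ new slots span a space of dimension
$$\dim(\mathcal Y_{i'}|\mathcal Y_i)\ge\nu_i-e.$$
Any $N_i$ of them therefore span at least $N_i-e$ dimensions. The forms from the slots counted by $N_i$ lie in $(\mathcal Y_i+\mathcal C_{\mathcal S-i})/\mathcal Y_i$, which has dimension $\dim\mathcal C_{\mathcal S-i}-\dim\mathcal C_{\mathcal S}$.

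Combining the two inequalities gives
$$(s+1)z_s\le sz_{s-1}+se.$$
Starting from $3z_2\le3L+3e$, induction yields $(s+1)z_s\le3L+e\,s(s+1)/2$, as claimed. ∎
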